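\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\pr}{\mathsf{p}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\Span}{span}

\begin{document}

\title{Wall-crossing for Newton-Okounkov bodies by counting lattice points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Escobar and Harada proved that the Newton-Okounkov bodies of two adjacent maximal-dimensional prime cones in a tropical variety project onto a common polytope with fibers of proportional lengths, and are therefore related by piecewise-linear ``shift'' and ``flip'' maps. Their proof uses GIT quotients of toric degenerations; a second proof, by Ilten, uses complexity-one $T$-varieties. We give a short elementary proof. Corresponding fibers of the two value semigroups have the same number of points, because they index two complete flags in one vector space. Dilation turns these numbers into lengths.
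\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Fix an irreducible complex projective variety $X$ of dimension $d$, with homogeneous coordinate ring $A=\C[x_1,\ldots,x_n]/I$. One can look for toric degenerations of $X$ among the cones of the tropicalization $\mathcal{T}(I)$, or among the full-rank valuations on $A$. Kaveh and Manon \cite{KM} connected the two by attaching a valuation to each prime cone of $\mathcal{T}(I)$. The valuation is specified by a matrix whose rows lie in the cone, and its Newton-Okounkov body is the convex hull of the columns of that matrix.

Escobar and Harada \cite[Theorem 2.7]{EH} determined how this polytope changes when one crosses from a maximal-dimensional prime cone to an adjacent one. If the two matrices differ only in their last rows, then the two polytopes have the same image when the last coordinate is deleted, and corresponding fibers have lengths in a constant ratio. Sliding or reflecting the fibers then gives two piecewise-linear \textbf{wall-crossing maps} between the polytopes. We restate their result as Theorem~\ref{thm:main}.

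The difficulty lies in the fiber lengths, for which we know of two earlier arguments. Escobar and Harada \cite[Section 3]{EH} use moment maps and symplectic volumes to interpret the length over a rational interior point as the degree of a GIT quotient of a toric variety. They compare the two degrees by taking quotients of flat families. Ilten, in the appendix to \cite{EH}, normalizes the degeneration attached to the wall and describes it by a polyhedral divisor on a curve \cite{AH}. He matches the two valuations with points of this curve by adapting \cite{IM}, and computes the bodies by Riemann-Roch, following \cite{Pet}. His approach also explains the link with combinatorial mutations, which we do not treat.

We now sketch a proof that needs none of this geometry. The wall defines a filtration of $A$ with finite-dimensional graded pieces. Each of the two cones refines every such piece to a complete flag, whose steps are indexed by one fiber of the value semigroup of that cone. So corresponding fibers of the two semigroups have the same number of points (Lemma~\ref{lem:count}). A finitely generated semigroup has no gaps in a suitable translate of its cone (Lemma~\ref{lem:gaps}), so after dilation these numbers measure lengths. The comparison takes a single chain of inequalities, \eqref{eq:chain}. It covers boundary points and irrational points along with all others, and it exhibits the constant as a ratio of two greatest common divisors.

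The ingredients are classical; our contribution is to observe that they suffice. Lemma~\ref{lem:count} is a form of the invariance of Hilbert functions under Gr\"obner degeneration. When both cones lie in one maximal Gr\"obner cone, the equality of the two counts also follows from the algebraic wall-crossing bijection of \cite[Section 4.2]{EH}; see \cite{BG} for general bijections between value semigroups. Lemma~\ref{lem:gaps} is due to Khovanskii \cite{Kh}. Its use to read multiplicities from slices of a convex body goes back to Okounkov \cite{Ok}, and is developed in \cite{KK,LM} and, for multigraded algebras, in \cite{CMM}. We prove the little that we need directly.

The paper is arranged as follows. Section~\ref{sec:background} fixes notation and states the theorem. Section~\ref{sec:fibers} compares the fibers, and Section~\ref{sec:maps} writes down the maps. Like both earlier proofs, ours starts from the Kaveh-Manon description of the valuation of a single prime cone. To keep the paper self-contained, we reprove that description in the Appendix. No result of \cite{EH} is used.

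\section{Background: prime cones and their Newton-Okounkov bodies}\label{sec:background}

Throughout, $\N=\Z_{\geq 0}$, and $A=\bigoplus_k A_k$ is a positively graded $\C$-algebra which is a domain of Krull dimension $d+1$, generated by $b_1,\ldots,b_n\in A_1$. Let $I$ be the kernel of the map $\C[x_1,\ldots,x_n]\to A$ sending $x_j$ to $b_j$. For $\alpha\in\N^n$ we write $b^\alpha$ for the image of $x^\alpha$.

For a weight vector $w$, the initial form $\init_w(f)$ of a polynomial $f$ is the sum of its terms of least weight, and $\init_w(I)$ is the ideal generated by the initial forms of elements of $I$. The \textbf{tropicalization} $\mathcal{T}(I)$ consists of those $w$ for which $\init_w(I)$ contains no monomial. It is a subfan of the Gr\"obner fan \cite{MS}, so $\init_w(I)$ is one and the same ideal $\init_C(I)$ for all $w$ in the relative interior of a cone $C$. The cone is \textbf{prime} if this ideal is prime, and \textbf{maximal-dimensional} if $\dim C=d+1$.

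Let $C_1$ and $C_2$ be maximal-dimensional prime cones with a common face $C$ of dimension $d$. As in \cite{EH}, choose linearly independent vectors $u_1,\ldots,u_d\in C\cap\Z^n$ with $u_1=(1,\ldots,1)$. For $i=1,2$, choose $w_i\in C_i\cap\Z^n$ with $w_i+\sum_j u_j$ in the relative interior of $C_i$. Let $M$ be the matrix with rows $u_1,\ldots,u_d$, and let $M_i$ be $M$ with the row $w_i$ appended. The span of $C$ misses the relative interior of $C_i$, so $M_i$ has rank $d+1$. If $\pr:\R^{d+1}\to\R^d$ deletes the last coordinate, then $\pr\circ M_i=M$. Put
\[
S_i:=M_i\N^n,\qquad G_i:=M_i\Z^n,\qquad P_i:=M_i\R_{\geq0}^n,\qquad S:=M\N^n,\qquad P:=M\R_{\geq0}^n .
\]
Since $G_i$ has rank $d+1$, we have $G_i\cap\ker\pr=\{0\}\times g_i\Z$ for a positive integer $g_i$. Explicitly,
\begin{equation}\label{eq:g}
g_i=\gcd\{w_i\cdot\delta \mid \delta\in\Z^n,\ M\delta=0\}.
\end{equation}

Next we recall the valuations. Let $N$ be one of $M,M_1,M_2$, and let $r$ be its number of rows. Order $\Z^r$ lexicographically, with the order on the first coordinate reversed, and call this order $\prec$. The \textbf{weight filtration} of $A$ is given by
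\[
F^N_{\succeq a}:=\Span\{b^\alpha\mid N\alpha\succeq a\},\qquad
F^N_{\succ a}:=\Span\{b^\alpha\mid N\alpha\succ a\}\qquad(a\in\Z^r).
\]
The first coordinate of $N\alpha$ is the degree of $x^\alpha$, so only finitely many $\alpha$ satisfy $N\alpha\succeq a$. Hence these spaces are finite-dimensional, and each $f\neq0$ lies in $F^N_{\succeq a}\setminus F^N_{\succ a}$ for exactly one $a$. The \textbf{weight quasivaluation} is defined by $\nu_N(f):=a$; equivalently, $\nu_N(f)$ is the largest $a$ with $f\in F^N_{\succeq a}$. It is a \textbf{valuation} if $\nu_N(ff')=\nu_N(f)+\nu_N(f')$ for all nonzero $f,f'$, the other axioms being automatic. In that case its image is the \textbf{value semigroup}. The \textbf{Newton-Okounkov body} $\Delta(A,\nu_N)$ is the set of points with first coordinate $1$ in the convex cone spanned by this semigroup.

The following statement concerns one cone at a time. A proof is included in the Appendix.

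\begin{theorem}[{Kaveh-Manon \cite[Theorem 2.3 and Proposition 4.2]{KM}}]\label{thm:KM}
For $i=1,2$, the function $\nu_{M_i}$ is a valuation with value semigroup $S_i$, and $\dim F^{M_i}_{\succeq a}/F^{M_i}_{\succ a}=1$ for every $a\in S_i$.
\end{theorem}

Here is the wall-crossing theorem, with its constant made explicit. We write $\len$ for Euclidean length.

\begin{theorem}[{Escobar-Harada \cite[Theorem 2.7]{EH}}]\label{thm:main}
In the setting above, $\nu_M$ is a valuation. Put $\Delta:=\Delta(A,\nu_M)$, $\Delta_i:=\Delta(A,\nu_{M_i})$ and $\kappa:=g_2/g_1$. Then the following hold.
\begin{enumerate}
\item $\pr(\Delta_1)=\pr(\Delta_2)=\Delta$.
\item $\len(\pr^{-1}(\xi)\cap\Delta_2)=\kappa\,\len(\pr^{-1}(\xi)\cap\Delta_1)$ for every $\xi\in\Delta$.
\item There are piecewise-linear bijections $\mathsf{S}_{12},\mathsf{F}_{12}:\Delta_1\to\Delta_2$, the shift and the flip, with piecewise-linear inverses, such that $\pr\circ\mathsf{S}_{12}=\pr\circ\mathsf{F}_{12}=\pr$. On each fiber of $\pr$ they are affine, with slopes $\kappa$ and $-\kappa$ respectively. Thus they preserve lengths along the fibers up to the global constant $\kappa$.
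\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:constant}
In \cite{EH} the maps are said to preserve the lengths of the fibers. This must be read up to the constant, as in (3) and in the formulas of \cite[Section 4.1]{EH}: doubling $w_2$ doubles the fibers of $\Delta_2$ and leaves $\Delta_1$ unchanged. Lengths are preserved exactly when $g_1=g_2$, which can always be arranged (Remark~\ref{rem:primitive}).
\end{remark}

\section{The fiber lengths are proportional}\label{sec:fibers}

In this section we prove parts (1) and (2) of Theorem~\ref{thm:main}. For $Y\subseteq\R^{d+1}$ and $s\in\R^d$, we abbreviate the fiber $Y\cap\pr^{-1}(s)$ to $Y[s]$. We begin with the fibers of the semigroups.

\begin{lemma}\label{lem:count}
For every $s\in\Z^d$,
\[
\#S_1[s]=\dim F^M_{\succeq s}/F^M_{\succ s}=\#S_2[s].
\]
Moreover, $\nu_M=\pr\circ\nu_{M_i}$ for $i=1,2$.
\end{lemma}

\begin{proof}
Fix $i$, and list the points of the finite set $S_i[s]$ as $a_1\prec\cdots\prec a_m$. For $1\leq j\leq m+1$ let
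\[
V_j:=F^M_{\succ s}+\Span\{b^\alpha\mid M_i\alpha\in\{a_j,\ldots,a_m\}\},
\]
so that
\[
F^M_{\succeq s}=V_1\supseteq V_2\supseteq\cdots\supseteq V_{m+1}=F^M_{\succ s}.
\]
The order on $\Z^{d+1}$ compares images under $\pr$ first, and uses the last coordinate only to break ties. Therefore $V_j=F^{M_i}_{\succeq a_j}$ and $V_{j+1}=F^{M_i}_{\succ a_j}$ for $j\leq m$. By Theorem~\ref{thm:KM} each step of the chain has codimension $1$, so $\dim V_1/V_{m+1}=m$. Finally, if $\nu_{M_i}(f)=a_j$, then $f\in V_j\setminus V_{j+1}\subseteq V_1\setminus V_{m+1}$, and so $\nu_M(f)=s$.
\end{proof}

It follows that $\nu_M$ is a valuation with value semigroup $\pr(S_i)=S$. Hence $\Delta$ and $\Delta_i$ are the slices of $P$ and $P_i$ on which the first coordinate is $1$. Since $\pr(P_i)=P$, part (1) of Theorem~\ref{thm:main} holds.

We turn to lengths. The cone $P_i$ is finitely generated, so it is cut out by finitely many linear inequalities. Its fibers are bounded because $u_1=(1,\ldots,1)$. Solving the inequalities for the last coordinate gives
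\begin{equation}\label{eq:cone}
P_i=\{(\xi,z)\mid \xi\in P,\ \varphi_i(\xi)\leq z\leq\psi_i(\xi)\},
\end{equation}
where $\varphi_i$ is a maximum, and $\psi_i$ a minimum, of finitely many linear forms on $\R^d$. The length of $P_i[\xi]$, for $\xi\in P$, is $\cL_i(\xi):=\psi_i(\xi)-\varphi_i(\xi)$. This function is continuous, and $\cL_i(\lambda\xi)=\lambda\cL_i(\xi)$ for $\lambda>0$. Since $\Delta_i[\xi]=P_i[\xi]$ for $\xi\in\Delta$, part (2) of Theorem~\ref{thm:main} is contained in the next statement.

\begin{theorem}\label{thm:lengths}
$\cL_1(\xi)/g_1=\cL_2(\xi)/g_2$ for every $\xi\in P$.
\end{theorem}

The semigroup $S_i$ lies in $G_i\cap P_i$, but it may omit many points of this set. One translation moves all of them into $S_i$. Below, $\lfloor t\rfloor$ denotes the coordinatewise integer part of $t\in\R^n$.

\begin{lemma}[Khovanskii \cite{Kh}]\label{lem:gaps}
For $i=1,2$ there is $c_i\in S_i$ such that $c_i+(G_i\cap P_i)\subseteq S_i$.
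\end{lemma}

\begin{proof}
The set $T:=G_i\cap M_i[0,1]^n$ is finite. Write each $\tau\in T$ as $M_i\beta_\tau$ with $\beta_\tau\in\Z^n$. Choose $\gamma\in\N^n$ with $\gamma+\beta_\tau\in\N^n$ for all $\tau$, and put $c_i:=M_i\gamma$. Given $a\in G_i\cap P_i$, write $a=M_it$ with $t\in\R^n_{\geq0}$. Then $\tau:=a-M_i\lfloor t\rfloor$ lies in $T$, and $c_i+a=M_i(\gamma+\beta_\tau+\lfloor t\rfloor)\in S_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lengths}]
For $s\in S$, the set $G_i[s]$ is nonempty, so it is a two-sided arithmetic progression of step $g_i$ on the line $\pr^{-1}(s)$. The segment $P_i[s]$ therefore contains between $\cL_i(s)/g_i-1$ and $\cL_i(s)/g_i+1$ of its points. Put $e:=\pr(c_1)\in S$. Using Lemma~\ref{lem:gaps}, then Lemma~\ref{lem:count}, and then $S_2\subseteq G_2\cap P_2$, we obtain for all $s\in S$
\begin{equation}\label{eq:chain}
\frac{\cL_1(s)}{g_1}-1\;\leq\;\#(G_1\cap P_1)[s]\;\leq\;\#S_1[s+e]\;=\;\#S_2[s+e]\;\leq\;\frac{\cL_2(s+e)}{g_2}+1 .
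\end{equation}
Now let $\xi=Mt$ with $t\in\R^n_{\geq0}$. Apply \eqref{eq:chain} to $s=M\lfloor kt\rfloor$, divide by $k$, and let $k\to\infty$. Both $s/k$ and $(s+e)/k$ tend to $\xi$, so homogeneity and continuity give $\cL_1(\xi)/g_1\leq\cL_2(\xi)/g_2$. Exchanging the indices $1$ and $2$ gives the opposite inequality.
\end{proof}

\begin{example}
Take $I=\langle x_2^{11}-x_1^6x_3^4x_4-x_1^7x_3x_4^3\rangle$, as in \cite[Example 4.5]{EH}, with
\[
u_2=(0,1,2,3),\qquad w_1=(0,0,-1,4),\qquad w_2=(0,0,3,-1).
\]
The lattice $\ker M\cap\Z^4$ has basis $(1,-2,1,0)$, $(2,-3,0,1)$, so $g_1=g_2=1$. Over $s=(3,3)$ lie the monomials $x_2^3$, $x_1x_2x_3$ and $x_1^2x_4$. Their last coordinates are $0,-1,4$ in $S_1$ and $0,3,-1$ in $S_2$. The fibers of the cones are $[-\frac32,4]$ and $[-1,\frac92]$, both of length $\frac{11}{2}$. Each contains six lattice points, of which only three belong to the semigroup. Such gaps are the reason for the translation by $e$ in \eqref{eq:chain}.
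\end{example}

\section{Formulas for the shift and flip maps}\label{sec:maps}

It remains to construct the maps. We use the formulas of \cite[Section 4.1]{EH}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
For $(\xi,z)\in\Delta_1$ define
\begin{align*}
\mathsf{S}_{12}(\xi,z)&:=\bigl(\xi,\ \varphi_2(\xi)+\kappa(z-\varphi_1(\xi))\bigr),\\
\mathsf{F}_{12}(\xi,z)&:=\bigl(\xi,\ \psi_2(\xi)-\kappa(z-\varphi_1(\xi))\bigr).
\end{align*}
These maps are piecewise linear, satisfy $\pr\circ\mathsf{S}_{12}=\pr\circ\mathsf{F}_{12}=\pr$, and have slopes $\kappa$ and $-\kappa$ on each fiber. As $z$ runs over $[\varphi_1(\xi),\psi_1(\xi)]$, the number $\kappa(z-\varphi_1(\xi))$ runs over $[0,\cL_2(\xi)]$, by Theorem~\ref{thm:lengths}. By \eqref{eq:cone}, both maps therefore carry $\Delta_1[\xi]$ bijectively onto $\Delta_2[\xi]$. Their inverses are given by the same formulas with the indices exchanged and $\kappa$ replaced by $1/\kappa$.
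\end{proof}

\begin{remark}\label{rem:primitive}
The vectors $w_i$ can always be chosen so that $g_1=g_2=1$; this is the case for the lattice bases used by Ilten. Indeed, $\ker M\cap\Z^n$ is the dual of the lattice $\Z^n/(\Z^n\cap\Span C)$. So \eqref{eq:g} lets us write $w_i=g_iw_i'+u$ with $w_i'\in\Z^n$ and $u\in\Span C$. For a large integer $k$, the integral vector $w_i'+k\sum_ju_j$ is a positive combination of $w_i,u_1,\ldots,u_d$. It may thus replace $w_i$, and its greatest common divisor \eqref{eq:g} is $1$.
\end{remark}

\appendix
\section{The valuation of a single prime cone}\label{sec:appendix}

For completeness we prove Theorem~\ref{thm:KM}. The argument is that of \cite{KM}, specialized to homogeneous ideals, and its last step is the usual proof of Abhyankar's inequality.

\begin{proof}[Proof of Theorem~\ref{thm:KM}]
Fix $i$, and write $N=M_i$, $J=\init_{C_i}(I)$ and $R=\C[x]/J$, where $\C[x]=\C[x_1,\ldots,x_n]$. Grade $\C[x]$ by $\Z^{d+1}$, giving $x^\alpha$ the multidegree $N\alpha$. We first identify $R$ with the associated graded algebra of the weight filtration.

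Let $v_1,\ldots,v_{d+1}$ be the rows of $N$, and fix a degree $k$. The $v_j$ lie in $C_i$ and form a basis of its span. So for rational $\varepsilon>0$ the vector $v=\sum_j\varepsilon^jv_j$ is in the relative interior of $C_i$, and $J=\init_v(I)$. Take $\varepsilon$ so small that, for monomials $x^\alpha,x^\beta$ of degree $k$, we have $v\cdot\alpha\leq v\cdot\beta$ if and only if $N\alpha\preceq N\beta$. Since $I$ is homogeneous, so is $J$, and the degree-$k$ part of $J$ is spanned by the forms $\init_v(f)$ with $f\in I$ homogeneous of degree $k$. By the choice of $\varepsilon$, such a form is the $\prec$-lowest multigraded component of $f$.

As $k$ is arbitrary, $J$ is multigraded. Its piece $J_a$ consists of the $q\in\C[x]_a$ such that $q+q'\in I$ for some $q'\in\bigoplus_{a'\succ a}\C[x]_{a'}$. (There is no need to require that $q'$ have the same degree as $q$, because $I$ is homogeneous.) In other words, $J_a$ is the kernel of the surjection $\C[x]_a\to F^N_{\succeq a}/F^N_{\succ a}$. This gives an isomorphism of multigraded algebras
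\[
R\;\cong\;\bigoplus_{a}F^N_{\succeq a}/F^N_{\succ a}.
\]
Since $J$ is prime, $R$ is a domain, which means that $\nu_N$ is a valuation. Since $J$ contains no monomial, $R_a\neq0$ exactly when $a\in S_i$. So the value semigroup is $S_i$.

The quotients whose index $a$ has first coordinate at most $k$ are the graded pieces of a filtration of $A_0\oplus\cdots\oplus A_k$. Hence $R$ has the same Hilbert function as $A$, and so its Krull dimension is $d+1$. Suppose that $q,q'\in R_a$ are linearly independent. Then $y=q/q'$ has multidegree $0$ and does not lie in $\C$, so it is transcendental over $\C$. Choose $d+1$ variables whose multidegrees are linearly independent. Distinct monomials in these variables are nonzero in $R$ and have distinct multidegrees, so they are linearly independent over $\C[y]$ in the multigraded domain $R[1/q']$. The fraction field of $R$ then has transcendence degree at least $d+2$, a contradiction. Thus $\dim R_a=1$ for all $a\in S_i$.
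\end{proof}

\end{document}
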